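\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\FO}{\mathrm{FO}^2}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\Some}{\mathrm{Some}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rt}{{\triangleright}}
\newcommand{\lf}{{\triangleleft}}
\newcommand{\PTime}{\mathrm{PTime}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\poly}{\mathrm{poly}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{oprob}[thm]{Open Problem}

\begin{document}
\begin{frontmatter}

\title{On the Cost of Translating Two-Variable Logic into Unary Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-variable first-order logic with order defines the same languages as the temporal logic with the operators ``eventually'' and ``once''. The translation of Etessami, Vardi, and Wilke is exponential, but the examples that make it so use either the successor relation or exponentially many letters. We study the cost of the translation when neither is available. We show that a formula of length $n$ over $k$ letters can be translated, in polynomial time, into a temporal formula with $O(kn^3)$ distinct subformulas. If subformulas cannot be shared and the alphabet may grow, we give explicit sentences over $O(\sqrt n)$ letters that require temporal formulas of length $2^{\Omega(\sqrt n)}$. If the alphabet is fixed, we prove a lower bound of $n^{\Omega(k)}$ and show that any superpolynomial lower bound would separate polynomial time from nonuniform $\NC^1$. For every fixed $k\ge2$, a translation of quasi-polynomial length exists if and only if every language decidable in polynomial time has circuits of polylogarithmic depth.
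\end{abstract}

\begin{keyword}
Two-variable logic \sep unary temporal logic \sep words \sep succinctness \sep upper and lower bounds
\MSC[2020] 03B44 \sep 68Q45 \sep 68Q17
\end{keyword}

\end{frontmatter}

\section{Introduction}
\emph{Two-variable logic}, $\FO$, is first-order logic on words with two reusable variables and the order of positions. \emph{Unary temporal logic}, $\TL$, has the two operators ``at some later position'' and ``at some earlier position''. Etessami, Vardi, and Wilke~\cite{EVW} proved that these logics are equally expressive. They define the languages recognized by monoids in the variety $\mathbf{DA}$~\cite{TW}. The translation from $\TL$ to $\FO$ is linear, while the known translation in the other direction turns a formula of length $n$ into one of length $2^{O(n^2)}$.

Whether this blow-up can be avoided is of interest in verification, because a polynomial translation makes the algorithms for $\TL$ available to $\FO$~\cite{BLW}. The usual automata constructions for temporal logic depend only on the number of distinct subformulas. We therefore consider two measures, the length of a formula and the number of its distinct subformulas.

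Two exponential lower bounds are given in~\cite{EVW}. One uses the successor relation. The other uses many propositions that may hold simultaneously, that is, an alphabet of exponential size. Neither applies to $\FO$ over an explicitly given alphabet, with one letter at each position.

Benedikt, Lenhardt, and Worrell~\cite[Section~3.1]{BLW} raise the question for this setting, on infinite words, and state that the blow-up remains necessary. Their argument is indirect: a polynomial translation would extend to the two logics with let definitions, and these extensions differ exponentially in the length of shortest models. However, the extension needs a translation that is also correct for the defined predicates, which are not mutually exclusive. The argument thus does not cover translations that rely on there being one letter at each position. Indeed, it would equally exclude a polynomial translation into $\TL$ with let definitions, and we construct one below. We know of no other lower bound in this setting, and of no earlier result that decides the question for a fixed alphabet with at least two letters.

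We show in Theorem~\ref{thm:dag} that the blow-up disappears if subformulas are shared. Every formula of length $n$ over $k$ letters has a temporal equivalent with $O(kn^3)$ distinct subformulas, on finite as well as infinite words. The proof uses a lemma of Weis~\cite{Weis} on the number of times a formula can change its truth value.

For the length, the answer depends on the alphabet. Theorem~\ref{thm:exp} gives sentences of length $O(m^2)$ over $O(m)$ letters whose temporal equivalents have length at least $2^{m-1}$. For a fixed number $k$ of letters, the same construction gives the lower bound $n^{\Omega(k)}$ of Theorem~\ref{thm:fixed}. Theorem~\ref{thm:depth} and Corollary~\ref{cor:equiv} then show that, over a fixed alphabet, finding short translations amounts to reducing the depth of Boolean circuits. In particular, the exponent in Theorem~\ref{thm:fixed} cannot be made superlinear in $k$ without proving $\PTime\not\subseteq\NC^1/\poly$.

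Table~\ref{tab} collects the bounds. We do not determine the exact growth of the length over a growing alphabet, see Open Problem~\ref{op}. Over a fixed alphabet, we reduce the question about the length to one about circuits, which remains open.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
 & Distinct subformulas & \multicolumn{2}{c}{Length}\\
 & Upper bound & Lower bound & Upper bound\\\hline\hline
Growing alphabet & $O(n^4)$ & $2^{\Omega(\sqrt n)}$ & $2^{O(n^2)}$~\cite{EVW}\\
Fixed alphabet, $k$ letters & $O(n^3)$ & $n^{k/2-3-o(1)}$ & $n^{O(k)}$ if $\PTime\subseteq\NC^1/\poly$
\end{tabular}
\caption{The worst-case cost of translating an $\FO$ sentence of length $n$ into $\TL$}
\label{tab}
\end{table}

\section{Preliminaries}
Words are nonempty and, except in Section~\ref{sec:dag}, finite. The \emph{positions} of a word $w$ over an alphabet $\Sigma$ are $1,\dots,|w|$, and its \emph{ends} are the numbers $0$ and $|w|+1$. A position carrying the letter $a$ is an \emph{$a$-position}.

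Formulas of $\FO$ use only the variables $x$ and $y$. They are built from letter atoms such as $a(x)$, for $a\in\Sigma$, and from order atoms such as $x<y$ and $x=y$, by means of $\neg$, $\wedge$, $\vee$, $\exists$, and $\forall$. For a formula $\sigma(x)$, we obtain $\sigma(y)$ by exchanging the two variables throughout. A formula is \emph{quantified} if its outermost symbol is a quantifier. Such a formula has at most one free variable, so we can speak of its truth value at a position. The property ``$x$ is the position $g$'' is expressible in length $O(g)$, since $x\ge g+1$ is equivalent to $\exists y\,(y<x\wedge y\ge g)$.

Formulas of $\TL$ are built from letters and the constants $\top,\bot$ by means of $\neg$, $\wedge$, $\vee$, $\tF$, and $\tP$. A letter $a$ holds at the $a$-positions. The formula $\tF\theta$ holds at $p$ if $\theta$ holds at some $q>p$, and $\tP\theta$ holds at $p$ if $\theta$ holds at some $q<p$. We treat $\leftrightarrow$ as an abbreviation and put
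\[
 \tE\theta=\theta\vee\tF\theta\vee\tP\theta,\qquad \first(\theta)=\theta\wedge\neg\tP\theta .
\]
The truth value of $\tE\theta$ does not depend on the position.

The \emph{length} $|\varphi|$ of a formula is the number of vertices of its syntax tree, and $\|\varphi\|$ is the number of its distinct subformulas. Two formulas are \emph{equivalent} if they hold at the same positions of every word over $\Sigma$. A temporal formula \emph{expresses} a sentence $\varphi$ if it holds at position $1$ of exactly those words that satisfy $\varphi$. We write $\ell_k(n)$ for the least $\ell$ such that every $\FO$ sentence of length at most $n$ over $k$ letters is expressed by a $\TL$ formula of length at most $\ell$.

\section{Upper bound on the number of subformulas}\label{sec:dag}
In this section, words may be finite or infinite. Fix a word and a letter $a$. For a formula $\xi$ with at most one free variable, let $\ch(\xi)$ be the number of times its truth value changes along the sequence of $a$-positions. The quadratic bound on this number is due to Weis~\cite[Lemma~2.1.10]{Weis}, see also~\cite{BBLW,BLW}. We include a short proof for completeness.

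\begin{lem}\label{lem:weis}
For every $\FO$ formula $\xi$ with at most one free variable, $\ch(\xi)\le 2|\xi|^2$.
\end{lem}
\begin{proof}
We use induction on $\xi$. Atoms are constant on $a$-positions, and $\ch$ is subadditive under Boolean connectives. By symmetry and duality, it remains to consider $\xi=\exists y\,\beta$. Let $\xi_1,\dots,\xi_r$ be the maximal quantified subformulas of $\beta$, with lengths $n_1\ge\dots\ge n_r$. The \emph{type} of an $a$-position is the vector of their truth values at that position. Let $T$ be the number of types that occur.

For an $a$-position $x$ of type $\tau$, whether $y=x$ is a witness depends only on $\tau$. A witness $y>x$ exists if and only if a certain set of positions, which depends only on $\tau$, has an element to the right of $x$. This condition changes at most once along the word, and the same holds for $y<x$. Hence at most two changes of $\xi$ occur between consecutive $a$-positions that are both of type $\tau$, and $\ch(\xi)\le\sum_i\ch(\xi_i)+2T$.

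For $1\le j\le r$, the last $r-j$ coordinates of the type take at most $1+\sum_{i>j}\ch(\xi_i)$ values. Thus $2^{-j}T\le1+\sum_{i>j}\ch(\xi_i)$. We add these inequalities and $2^{-r}T\le1$. Since $\ch(\xi_i)\le2n_i^2\le2n_jn_i$ for $j<i$, we get $T\le r+1+2\sum_{j<i}n_jn_i$. Therefore
\[
 \ch(\xi)\le 2\Big(\sum_i n_i\Big)^2+2r+2\le2\Big(1+\sum_i n_i\Big)^2\le2|\xi|^2. \qedhere
\]
\end{proof}

The translation of~\cite{EVW} removes a quantifier over $y$ by a case distinction over all truth vectors of the subformulas that speak about $x$. By Lemma~\ref{lem:weis}, only few of these vectors occur in a single word, although which ones occur depends on the word. We therefore distinguish cases by the \emph{place} at which a vector appears, and let the temporal formula read the vector there.

\begin{thm}\label{thm:dag}
For every $\FO$ formula $\varphi(x)$ of length $n$ over an alphabet of cardinality $k$, there is an equivalent $\TL$ formula $\psi$ with $\|\psi\|=O(kn^3)$. The graph of subformulas of $\psi$ can be computed in polynomial time.
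\end{thm}
\begin{proof}
We replace $\forall$ by $\neg\exists\neg$, which changes the length by a constant factor. For every quantified subformula $\xi$, from the inside out, we construct an equivalent temporal formula $\hat\xi$. This suffices, since $\varphi$ is a Boolean combination of atoms and quantified formulas.

By symmetry, let $\xi=\exists y\,\beta$. Among the maximal quantified subformulas of $\beta$, let $\xi_1,\dots,\xi_r$ be those that start with $\exists y$, and let $\zeta_1,\zeta_2,\dots$ be those that start with $\exists x$. The former depend only on $x$ and the latter only on $y$. Let $e$ be the length of $\beta$ when all these subformulas are counted as atoms.

Fix a letter $a$. For $1\le i\le r$, define
\[
 \kappa_{i,0}=\first(a),\qquad
 \kappa_{i,t+1}=\first\Big(a\wedge\tP\kappa_{i,t}\wedge\neg\big(\hat\xi_i\leftrightarrow\tE(\kappa_{i,t}\wedge\hat\xi_i)\big)\Big).
\]
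By induction on $t\ge1$, the formula $\kappa_{i,t}$ holds exactly at the $a$-position where $\xi_i$ changes for the $t$-th time, and nowhere if there is no such change. Let $K_a$ consist of $\first(a)$ and of all $\kappa_{i,t}$ with $t\le2|\xi_i|^2$. Then $|K_a|=O(n^2)$.

For $\kappa\in K_a$, put $\tau_{\kappa,i}=\tE(\kappa\wedge\hat\xi_i)$. We say that $\kappa$ \emph{fits} an $a$-position $p$ if, for every $i$, the value of $\tau_{\kappa,i}$ is the value of $\xi_i$ at $p$. Every $a$-position $p$ is fitted by some $\kappa$. Indeed, consider the last position $q\le p$ at which a member $\kappa$ of $K_a$ holds. By Lemma~\ref{lem:weis}, the set $K_a$ accounts for all changes of all $\xi_i$, so each $\xi_i$ has the same value at $q$ and at $p$.

For ${\circ}\in\{<,=,>\}$, let $\beta^{\circ}_{a,\kappa}$ be the temporal formula obtained from $\beta$ by replacing
\begin{itemize}
\itemsep0pt
\item every $\xi_i$ by $\tau_{\kappa,i}$ and every $\zeta_j$ by $\hat\zeta_j$,
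\item every remaining order atom by its truth value under the assumption $x\circ y$,
\item every remaining atom $c(x)$ by $\top$ if $c=a$ and by $\bot$ otherwise, and every remaining atom $c(y)$ by $c$.
\end{itemize}
If $\kappa$ fits $p$ and $p\circ q$, then $\beta^\circ_{a,\kappa}$ holds at $q$ if and only if $\beta(p,q)$ holds, because the formulas $\tau_{\kappa,i}$ do not depend on the position. Consequently, $\xi$ is equivalent to
\[
 \hat\xi=\bigvee_{a\in\Sigma}\ \bigvee_{\kappa\in K_a}\Big(a\wedge\bigwedge_{i=1}^r(\hat\xi_i\leftrightarrow\tau_{\kappa,i})\wedge\big(\tF\beta^<_{a,\kappa}\vee\beta^=_{a,\kappa}\vee\tP\beta^>_{a,\kappa}\big)\Big).
\]
Each pair $(a,\kappa)$ contributes $O(e)$ new subformulas, so this step adds $O(kn^2e)$ of them. The numbers $e$ of all steps sum to $O(n)$. The construction is explicit and takes polynomial time.
\end{proof}

The letters that do not occur in $\varphi$ can be treated as a single letter. Hence $O(n^4)$ subformulas suffice over every alphabet.

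\section{Lower bounds on the length of temporal formulas}
The formula of Theorem~\ref{thm:dag} refers to each $\hat\xi_i$ many times. We now show that such repetition is unavoidable. Our words consist of $m$ large tables, in which every entry is an address into the next table. We first prove that a short temporal formula cannot follow these addresses, and then that a short two-variable sentence can. Iterated lookups are a familiar obstacle to shallow computation with oracles, see~\cite{ACN}.

\subsection{Temporal formulas on tables}
Let $\psi$ be a $\TL$ formula. A \emph{node} is an occurrence in $\psi$ of a subformula $\tF\theta$ or $\tP\theta$. Its \emph{children} are the maximal nodes inside $\theta$, so the nodes form a forest. On a word $w$, the \emph{pointer} of $\tF\theta$ is the last position satisfying $\theta$, or $0$ if there is none. The pointer of $\tP\theta$ is the first position satisfying $\theta$, or $|w|+1$ if there is none. Thus $\tF\theta$ holds exactly to the left of its pointer, and $\tP\theta$ exactly to the right of its pointer. It follows that the value of $\theta$ at a position $p$ is determined by the letter at $p$ and by the order of $p$ relative to the pointers of the children.

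A \emph{step} starts at a position or an end, chooses a direction and a letter, and goes to the nearest other position in that direction carrying that letter. Sequences of steps are known as turtle programs~\cite{STV} or rankers~\cite{WI}. Part~(b) of the next lemma is the usual small-model argument~\cite{SC,EVW}.

\begin{lem}\label{lem:pointer}
Let $\psi$ be a $\TL$ formula, $v$ a node of $\psi$, and $w$ a word.
\begin{enumerate}[(a)]
\itemsep0pt
\item The pointer of $v$ is an end or the pointer of a child, or it is reached from one of these by a single step.
\item Deleting positions other than position $1$ and the pointers of nodes does not change the value of $\psi$ at position $1$.
\item Let $w'$ have the same length as $w$, agree with $w$ outside an interval $I$, and have the same set of letters inside $I$. Assume that every child of $v$ has the same pointer on $w$ and $w'$, and that these pointers lie outside $I$. Then the pointer of $v$ is the same on both words or lies in $I$ on both words.
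\end{enumerate}
\end{lem}
\begin{proof}
By symmetry, let $v=\tF\theta$.

(a) Assume that the pointer $p$ of $v$ is an $a$-position and is not the pointer of a child. Let $q$ be the least pointer of a child that exceeds $p$, or $|w|+1$ if there is none. An $a$-position strictly between $p$ and $q$ would satisfy $\theta$, as $p$ does. Hence there is no such position, and $p$ is one step to the left of $q$.

(b) By induction, every subformula keeps its values at the remaining positions. Indeed, if a node holds at a position, then its pointer is a witness, and the deletion creates no new witness.

(c) Outside $I$, the formula $\theta$ has the same values on both words. Inside $I$, its value is the same function of the letter on both words. So $\theta$ holds somewhere in $I$ on both words or on neither, and the claim follows.
\end{proof}

Let $Z$ be a finite set of \emph{addresses}, let $z_1\in Z$, and let $Y$ be a nonempty proper subset of $Z$. For a tuple $f=(f_1,\dots,f_m)$ of functions from $Z$ to $Z$, put $z_{i+1}=f_i(z_i)$, and call $f$ \emph{accepting} if $z_{m+1}\in Y$. A \emph{table family} assigns to every $f$ a word $w_f$. All these words have the same length, and there are pairwise disjoint intervals $C_{i,z}$, for $1\le i\le m$ and $z\in Z$, called \emph{cells}, such that
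\begin{itemize}
\itemsep0pt
\item no cell contains position $1$, and the letters outside the cells do not depend on $f$,
\item the factor of $w_f$ in $C_{i,z}$ depends only on $f_i(z)$, and
\item the set of letters of this factor does not depend on $f$.
\end{itemize}

\begin{lem}\label{lem:tables}
Consider a table family over $k$ letters. Let $\psi$ be a $\TL$ formula of length $s$ that holds at position $1$ of $w_f$ if and only if $f$ is accepting. Then $s\ge2^{m-1}$ or $12kms^2\ge|Z|$.
\end{lem}
\begin{proof}
We show that, for every $i<m$, all but a fraction of at most $12ks^2/|Z|$ of the tuples $f$ satisfy the following condition on $w_f$.
\begin{quote}
$(*_i)$\quad If a node points into $C_{i+1,z_{i+1}}$, then its subtree contains two incomparable nodes that point into $C_{i,z_i}$.
\end{quote}
The address $z_i$ depends only on $f_1,\dots,f_{i-1}$. We fix all values of $f$ except $z=f_i(z_i)$, and write $w_z$ for the resulting word and $I$ for the cell $C_{i,z_i}$. It suffices to show that $(*_i)$ fails for at most $12ks^2$ values of $z$.

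We classify the nodes from the leaves upwards. Consider a node all of whose children are \emph{blind}, which includes the case of a leaf. By Lemma~\ref{lem:pointer}(c), either it has the same pointer outside $I$ on all words $w_z$, and we call it blind, or it points into $I$ on all of them, and we call it a \emph{source}. A node with a child that is not blind is neither blind nor a source. Distinct sources are incomparable, and every node that is not blind has a source in its subtree. A node is \emph{thin} if its subtree contains at most one source. None of these notions depends on $z$.

Let $V(v)$ be the set of values outside $I$ that the pointer of $v$ takes as $z$ ranges over $Z$. We claim that $|V(v)|\le12ks$ for every thin node $v$. The set $V(v)$ is a singleton if $v$ is blind, and it is empty if $v$ is a source. Any other thin node $v$ has exactly one child $v'$ that is not blind, and $v'$ is thin. Let $d_v$ be the number of blind children of $v$. We split the values of $z$ into two groups.
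\begin{itemize}
\itemsep0pt
\item Suppose that $v'$ points outside $I$. By Lemma~\ref{lem:pointer}(c), the pointer of $v'$ determines whether $v$ points outside $I$, and if so, where. These values of $z$ contribute at most $|V(v')|$ elements to $V(v)$.
\item Suppose that $v'$ points into $I$ and $v$ does not. By Lemma~\ref{lem:pointer}(a), the pointer of $v$ is an end or the pointer of a blind child, or it is one step away from one of these or from a position of $I$. A step that lands outside $I$ lands on the nearest position outside $I$ with the chosen letter in the chosen direction. This position does not depend on $z$, and it is the same for all starting points in $I$. These values of $z$ therefore contribute at most $(2k+1)(d_v+3)$ elements.
\end{itemize}
We sum along the path from $v$ down to its source. The path has at most $s$ nodes, and they have at most $s$ children in total. Hence $|V(v)|\le(2k+1)\cdot4s\le12ks$, as claimed.

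The union of the sets $V(v)$ over all thin nodes thus has at most $12ks^2$ elements. It meets at most that many of the disjoint cells $C_{i+1,z}$. For every other $z$, a node that points into $C_{i+1,z}$ on $w_z$ is not thin. Its subtree then contains two sources, which proves $(*_i)$.

Assume now that $12kms^2<|Z|$. Then some tuple $f$ satisfies $(*_i)$ for all $i<m$. On $w_f$, some node points into $C_{m,z_m}$. Otherwise, by Lemma~\ref{lem:pointer}(c) and induction, changing $f_m(z_m)$ would move no pointer and hence preserve the value of $\psi$ at position $1$, although it can change whether $f$ is accepting. By $(*_i)$ and induction on $i$, the subtree of every node that points into $C_{i,z_i}$ has at least $2^{i-1}$ nodes. Therefore $s\ge2^{m-1}$.
\end{proof}

\subsection{Two-variable sentences on tables}
We view a formula $\sigma(x)$ as a \emph{marking} of positions. Given formulas $\alpha(x)$ and $\rho(x,y)$, we define two \emph{updates} of the marking. After $\Some(\alpha,\rho)$, a position $x$ satisfying $\alpha$ is marked if and only if some $y$ with $\rho(x,y)$ was marked before. After $\All(\alpha,\rho)$, it is marked if and only if all such $y$ were marked before. Positions that do not satisfy $\alpha$ are not affected. With $\rho'=(\alpha(x)\wedge\rho)\vee(\neg\alpha(x)\wedge x=y)$, the new markings are
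\[
 \exists y\,(\rho'\wedge\sigma(y))\qquad\text{and}\qquad\forall y\,(\neg\rho'\vee\sigma(y)).
\]
Since $\sigma$ occurs once, an update adds only $O(|\alpha|+|\rho|)$ to the length. This is the device of iterated quantifier blocks from descriptive complexity~\cite{Imm}.

We use updates to run simple programs. A \emph{program} works on a word $u=u_1u_2\cdots$ over an alphabet $\Gamma$. It has a head, initially at position $1$, and $R$ Boolean registers, initially set to $1$. It is a finite sequence of instructions of the following two kinds, where $r$ is a register and $A\subseteq\Gamma$ has one or two elements.
\begin{itemize}
\itemsep0pt
\item $\mathrm{Move}(r,A)$: if $r=1$, move the head to the next position to its right with a letter from $A$.
\item $\mathrm{Read}(r,A)$: set $r$ to $1$ if the letter under the head is in $A$, and to $0$ otherwise.
\end{itemize}
We only consider words on which every move that is carried out has a target. The program accepts if a designated register finally holds $1$.

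Let $\rt$ and $\lf$ be new letters, and put
\[
 \enc(u)=H\;u_1\rt\lf\;u_2\rt\lf\cdots u_{|u|}\rt\lf .
\]
The \emph{header} $H$ has two positions $r^+$ and $r^-$ for each register $r$. It consists either of $2R$ distinct new letters, in which case we put $\lambda=1$, or of $2R$ copies of one new letter, in which case we put $\lambda=R$. In both cases, each position of the header is defined by a formula of length $O(\lambda)$.

\begin{lem}\label{lem:program}
For every program with $R$ registers and $T$ instructions, there is an $\FO$ sentence of length $O((R+T)\lambda)$ that holds in $\enc(u)$ if and only if the program accepts $u$.
\end{lem}
\begin{proof}
We refer to the positions of the $j$-th block as $u_j$, $\rt_j$, and $\lf_j$. When the head is at position $i$, the marking satisfies the following invariant: $\rt_j$ is marked if and only if $j\ge i$, and $\lf_j$ if and only if $j<i$; further, $r^+$ is marked if and only if $r=1$, and $r^-$ if and only if $r=0$. The marks on the positions $u_j$ are arbitrary. The initial marking consists of all $\rt_j$ and all $r^+$, and it has a definition of length $O(R\lambda)$. We write $A(x)$ for $\bigvee_{a\in A}a(x)$.

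Consider $\mathrm{Move}(r,A)$. Let $i'$ be the least $j>i$ with $u_j\in A$, or $\infty$ if there is none. We apply, in this order,
\[
 \Some\big(A(x),\ y<x\wedge\rt(y)\big),\quad
 \All\big(\rt(x),\ y=x\vee y=r^-\big),\quad
 \Some\big(\rt(x),\ y=x\vee(y<x\wedge A(y))\big).
\]
After the first update, a position $u_j$ with a letter from $A$ is marked if and only if $j>i$. The second update erases the marks of all $\rt_j$ if $r=1$, and keeps them if $r=0$. The third adds marks to all $\rt_j$ with $j\ge i'$. Since $i'>i$, the marks of the $\rt_j$ are now correct in both cases. Next we apply the dual updates
\[
 \All\big(A(x),\ y<x\wedge\lf(y)\big),\quad
 \Some\big(\lf(x),\ y=x\vee y=r^+\big),\quad
 \All\big(\lf(x),\ y=x\vee(y<x\wedge A(y))\big).
\]
After the first of them, a position $u_j$ with a letter from $A$ is marked if and only if $j\le i$. The second marks all $\lf_j$ if $r=1$, and changes nothing if $r=0$. The third removes the marks of all $\lf_j$ with $j\ge i'$. This restores the invariant.

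For $\mathrm{Read}(r,A)$, we apply, row by row,
\begin{align*}
 &\All\big(A(x),\ (x<y\wedge\rt(y))\vee(y<x\wedge\lf(y))\big), && \Some\big(x=r^+,\ A(y)\big),\\
 &\Some\big(A(x),\ (x<y\wedge\lf(y))\vee(y<x\wedge\rt(y))\big), && \All\big(x=r^-,\ A(y)\big).
\end{align*}
After the first update, a position $u_j$ with a letter from $A$ is marked if and only if $j=i$. Hence the second marks $r^+$ exactly when $u_i\in A$. After the third update, such a position is marked if and only if $j\ne i$. Hence the fourth marks $r^-$ exactly when $u_i\notin A$.

Every instruction takes at most six updates, each of cost $O(\lambda)$. The required sentence states that $r^+$ is marked at the end, where $r$ is the designated register.
\end{proof}

\begin{lem}\label{lem:family}
Let $m,h,b\ge1$ and $R=hb+1$. There are a table family with $m$ tables and $2^{hb}$ addresses and an $\FO$ sentence of length $O(mh2^b\lambda)$ that holds in $w_f$ if and only if $f$ is accepting. The alphabet can be chosen to have $h+5+2R$ letters with $\lambda=1$, or $h+6$ letters with $\lambda=R$.
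\end{lem}
\begin{proof}
Let $Z=\{0,1\}^{hb}$ and $z_1=1^{hb}$, and let $Y$ consist of the addresses that start with $1$. We also read an address as a sequence of $h$ digits from $\{0,\dots,2^b-1\}$. Put $\Gamma=\{0,1,\#,a_1,\dots,a_h\}$. For a sequence $\pi$ of $j\le h$ digits, define
\[
 W_i(\pi)=f_i(\pi)\,01\quad\text{if }j=h,\qquad\qquad
 W_i(\pi)=\prod_{d=0}^{2^b-1}a_{j+1}W_i(\pi d)\quad\text{if }j<h,
\]
where the product is concatenation in increasing order of $d$. With $\varepsilon$ the empty sequence, let
\[
 u_f=\#\,W_1(\varepsilon)\,\#\,W_2(\varepsilon)\cdots\#\,W_m(\varepsilon)\,\#\qquad\text{and}\qquad w_f=\enc(u_f).
\]
The cell $C_{i,z}$ consists of the blocks that encode $W_i(z)$. Its location does not depend on $f$, and its set of letters is always $\{0,1,\rt,\lf\}$. Hence the words $w_f$ form a table family.

The program keeps the current address in $hb$ registers. The remaining register always holds $1$ and provides unconditional moves. Round $i$ starts with the head on the $\#$ before $W_i(\varepsilon)$ and with $z_i=d_1\cdots d_h$ in the registers. For $j=1,\dots,h$, the program moves $1+d_j$ times to the next $a_j$. To do so, it makes one unconditional move and lets the bit of $d_j$ with weight $2^e$ control $2^e$ further moves. The head is then on the letter $a_j$ that immediately precedes $W_i(d_1\cdots d_j)$. After $j=h$, the program repeats $hb$ times a move to the next letter from $\{0,1\}$ followed by a read, which copies $z_{i+1}$ into the registers. It ends the round by moving to the next $\#$.

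A round has $h2^b+2hb+1=O(h2^b)$ instructions. After $m$ rounds, the first address register tells whether $z_{m+1}\in Y$. Lemma~\ref{lem:program} yields the sentence.
\end{proof}

\subsection{Lower bound over a growing alphabet}
With binary digits and a separate letter for each position of the header, we obtain the exponential bound.

\begin{thm}\label{thm:exp}
For every $m\ge5$, there is an $\FO$ sentence of length $O(m^2)$ over an alphabet of cardinality $12m+7$ such that every $\TL$ formula expressing it has length at least $2^{m-1}$.
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:family} with $b=1$, $h=4m$, and $\lambda=1$. Then $|Z|=16^m$ and $k=12m+7$. Since $3m(12m+7)\le4^m$ for $m\ge5$, a formula of length $s<2^{m-1}$ would satisfy
$12kms^2<3m(12m+7)\,4^m\le|Z|$.
This contradicts Lemma~\ref{lem:tables}.
\end{proof}

Together with Theorem~\ref{thm:dag}, this also separates the two measures within temporal logic.

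\begin{cor}
There are $\TL$ formulas $\psi_m$ with $\|\psi_m\|=m^{O(1)}$ such that every equivalent $\TL$ formula has length $2^{\Omega(m)}$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:dag} to the sentences of Theorem~\ref{thm:exp}.
\end{proof}

To prove a lower bound $s$, Lemma~\ref{lem:tables} needs $\Omega(\log s)$ tables with addresses of $\Omega(\log s)$ bits, and our sentence spends some length on each bit in each table. This is the origin of the square root in Table~\ref{tab}.

\begin{oprob}\label{op}
Are there $\FO$ sentences of length $n$, over an alphabet that may grow with $n$, that are expressed only by $\TL$ formulas of length at least $2^{n^{1-o(1)}}$?
\end{oprob}

\subsection{Lower bound over a fixed alphabet}
If the alphabet is fixed, we keep the number of digits constant and let their range grow.

\begin{thm}\label{thm:fixed}
For every fixed $k\ge7$, we have $\ell_k(n)\ge n^{k/2-3-o(1)}$.
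\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:family} with $h=k-6$, $m=hb$, and $\lambda=R$. Then $|Z|=2^m$, and the sentence has length $O(b^22^b)$. For large $n$, we can choose $b$ so that this length is at most $n$ and $2^b=\Theta(n/\log^2n)$. By Lemma~\ref{lem:tables},
\[
 \ell_k(n)\ge\min\Big(2^{m-1},\sqrt{2^m/(12km)}\Big)=n^{h/2-o(1)}. \qedhere
\]
\end{proof}

\section{Length over a fixed alphabet and the depth of circuits}
The bound of Theorem~\ref{thm:fixed} is only polynomial, and in this section we explain why. There are exponentially many sequences of $d$ steps. Over a fixed alphabet, however, all the positions they reach can be named by polynomially many short formulas.

The proof cuts an interval into single letters and intervals over smaller alphabets, and recurses. Holub, Masopust, and Thomazo~\cite{HMT} use a recursion of this kind, related to a factorization of Almeida~\cite{Alm}, to bound the height of towers of subsequences by a polynomial whose degree is the size of the alphabet. Here we need, in addition, that the cuts are defined by formulas that do not depend on the word.

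We call a position \emph{$d$-reachable} if it can be reached from an end in at most $d$ steps. A \emph{selector} is a $\TL$ formula that holds at no more than one position of any word.

\begin{lem}\label{lem:select}
Let $\Sigma$ be a fixed alphabet of cardinality $k$. For every $d\ge1$, there is a set of fewer than $(2kd+1)^k$ selectors, each of length $O(d)$, such that every $d$-reachable position of every word over $\Sigma$ satisfies one of them.
\end{lem}
\begin{proof}
Let $\Gamma=\{g_1,\dots,g_j\}\subseteq\Sigma$. Let $\iota$ be a formula that defines, in every word, a possibly empty interval $I$ whose letters belong to $\Gamma$. By induction on $j$, we construct a set $S(\iota,\Gamma)$ of selectors that covers the $d$-reachable positions of $I$. The required set is $S(\top,\Sigma)$.

For $j=0$, the interval is empty and we take the empty set. For $j>0$, write $(g_1\cdots g_j)^d=c_1\cdots c_{jd}$ and define, for $1\le t\le jd$,
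\[
 \delta_0=\iota,\qquad\delta_t=\tP(c_t\wedge\delta_{t-1}),\qquad\eta_t=\iota\wedge\delta_{t-1}\wedge\neg\delta_t .
\]
At a position $p\in I$, the formula $\delta_t$ says that $c_1\cdots c_t$ is a subsequence of the part of $I$ strictly before $p$. Hence $\eta_t$ defines an interval, and only the last position of this interval can carry the letter $c_t$. Consequently, $\eta_t\wedge c_t$ is a selector, and $\eta_t\wedge\neg c_t$ defines an interval over $\Gamma\setminus\{c_t\}$. For every $t$, we put into $S(\iota,\Gamma)$ the selector $\eta_t\wedge c_t$ and all members of $S(\eta_t\wedge\neg c_t,\Gamma\setminus\{c_t\})$. We then do the same from the right, using $\tF$ in place of $\tP$ in the definition of $\delta_t$.

Let $p\in I$ be $d$-reachable. Take a sequence of at most $d$ steps from an end to $p$, and let $p_0,p_1,\dots,p_e=p$ be its final part, starting at its last point outside $I$. By symmetry, assume that $p_0$ lies to the left of $I$. We show that $\delta_{ij}$ fails at $p_i$ for $1\le i\le e$. For $i=1$, the letter at $p_1$ does not occur earlier in $I$. Let $i>1$. If $p_i<p_{i-1}$, the claim is immediate from the induction hypothesis. If $p_i>p_{i-1}$, the letter $g$ at $p_i$ does not occur strictly between these two positions. An embedding of $(g_1\cdots g_j)^i$ into $I$ before $p_i$ would place its last $g$ at or before $p_{i-1}$. It would thus embed $(g_1\cdots g_j)^{i-1}$ strictly before $p_{i-1}$, contrary to the induction hypothesis.

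It follows that $p$ satisfies $\eta_t$ for some $t\le jd$. If its letter is $c_t$, then $p$ satisfies the selector $\eta_t\wedge c_t$. Otherwise it is covered by $S(\eta_t\wedge\neg c_t,\Gamma\setminus\{c_t\})$.

Let $N_j$ be the largest number of selectors produced for $j$ letters. Then $N_0=0$ and $N_j\le2jd(1+N_{j-1})$, so $1+N_k\le(2kd+1)^k$. One level of the recursion takes a formula of length $L$ to formulas of length at most $3L+O(kd)$. Since there are $k$ levels, all selectors have length $O(d)$.
\end{proof}

We consider Boolean circuits over $\neg$, $\wedge$, and $\vee$ with fan-in at most two, and we count the inputs among the gates. Let $D(t)$ be the least number such that every function computed by a circuit with at most $t$ gates is also computed by a circuit of depth at most $D(t)$, of any size.

We use a theorem of Kuhtz and Finkbeiner~\cite{KF}: given a finite word and a formula of linear temporal logic with past operators, deciding whether the word satisfies the formula is in $\mathrm{AC}^1(\mathrm{logDCFL})$. This class is contained in $\NC^3$, so the problem has circuits of polynomial size and depth $O(\log^3N)$ on inputs of size $N$. Our operators $\tF$ and $\tP$ are definable in that logic with a linear increase in length.

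\begin{thm}\label{thm:depth}
There is a constant $c$ such that
\begin{enumerate}[(i)]
\itemsep0pt
\item for every fixed $k$ and all sufficiently large $n$, we have $\ell_k(n)\le n^c\,2^{D(n^{ck})}$, and
\item every function with a circuit of $t$ gates has a circuit of size $N^{O(1)}$ and depth $O(\log^3N)$, where $N=t+\ell_2(ct^2)$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $\varphi$ be a sentence of length at most $n$, and let $\psi$ be the formula of Theorem~\ref{thm:dag}. The temporal operators of $\psi$ are nested to depth at most $d=\|\psi\|=O(n^3)$. By Lemma~\ref{lem:pointer}(a), every pointer is an end or a $d$-reachable position. Position $1$ is $d$-reachable as well. Let $\mu_1,\dots,\mu_K$ be the selectors of Lemma~\ref{lem:select}, so that $K\le n^{4k}$ for large $n$. For a word $w$, let $w'$ be the subsequence formed by the selected positions. By Lemma~\ref{lem:pointer}(b), $w$ satisfies $\varphi$ if and only if $w'$ does.

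Consider the \emph{tests} $\tE(\mu_i\wedge a)$ and $\tE(\mu_i\wedge\tF\mu_j)$, for $a\in\Sigma$ and $i,j\le K$. Their values on $w$ tell us which selectors hold somewhere, at which letters, and in which order. Two selected positions coincide if neither precedes the other. So $w'$ can be computed from these values in polynomial time. The sentence $\varphi$ can then be evaluated on $w'$ in polynomial time, by tabulating each subformula on all pairs of positions. Hence a circuit with at most $n^{ck}$ gates computes the truth value of $\varphi$ on $w$ from the values of the tests.

We replace this circuit by one of depth at most $D(n^{ck})$, unfold it into a Boolean formula, and substitute the tests for its variables. The resulting $\TL$ formula expresses $\varphi$. Since every test has length $O(n^3)$, the bound follows.

(ii) We encode the circuit in a sentence, as in the proof that evaluating bounded-variable formulas is hard for polynomial time~\cite{Vardi}. By computing every gate together with its negation, we obtain a monotone circuit with $2t$ gates whose inputs are literals. We number its gates in topological order. An assignment is represented by the word of length $2t$ over $\{a,b\}$ that has the letter $a$ exactly at the numbers of the true literals.

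We start with the marking $a(x)$. For each inner gate $g$ in turn, with predecessors $g'$ and $g''$, we apply $\Some(x=g,\ y=g'\vee y=g'')$ if $g$ is a disjunction, and the corresponding update $\All$ if $g$ is a conjunction. Each update costs $O(t)$. Thus a sentence of length at most $ct^2$ states that the output gate is marked at the end, that is, that the circuit outputs $1$. This sentence is expressed by a $\TL$ formula of length at most $\ell_2(ct^2)$. We fix that formula in the circuit given by~\cite{KF}. Every bit describing the word is a literal or a constant, so we obtain the required circuit.
\end{proof}

A function is \emph{quasi-polynomial} if it is bounded by $2^{(\log n)^{O(1)}}$. No uniformity is required of the circuits in the next statement.

\begin{cor}\label{cor:equiv}
Let $k\ge2$ be fixed.
\begin{enumerate}[(i)]
\itemsep0pt
\item The function $\ell_k$ is quasi-polynomial if and only if every language in $\PTime$ has circuits of polylogarithmic depth.
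\item If $\PTime\subseteq\NC^1/\poly$, then $\ell_k(n)\le n^{O(k)}$.
\item If $\ell_k$ is bounded by a polynomial, then $\PTime\subseteq\NC^3/\poly$.
\end{enumerate}
\end{cor}
\begin{proof}
Languages in $\PTime$ have circuits of polynomial size. Conversely, every function with a circuit of $t$ gates is a restriction of the circuit value problem, which is in $\PTime$, on inputs of size $t^{O(1)}$. Hence $D$ is polylogarithmic if and only if every language in $\PTime$ has circuits of polylogarithmic depth, and $D(t)=O(\log t)$ if $\PTime\subseteq\NC^1/\poly$. Moreover, $\ell_2\le\ell_k$, since additional letters can be replaced by $\bot$. All three claims now follow from Theorem~\ref{thm:depth}.
\end{proof}

\section{Conclusion}
We have studied the translation of two-variable logic without successor into unary temporal logic with respect to two measures of size and to the cardinality of the alphabet.

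If subformulas may be shared, the translation is polynomial in both the formula and the alphabet. In particular, for $q$ propositions that may hold simultaneously, Theorem~\ref{thm:dag} gives $O(2^qn^3)$ subformulas. The exponential cost is thus confined to the number of propositions, however deeply the quantifiers are nested.

If subformulas may not be shared, a growing alphabet allows tables in which a short formula can reach only a small fraction of the entries, and this forces length $2^{\Omega(\sqrt n)}$. The exact exponent is left open. Over a fixed alphabet, all relevant positions have short names, and what remains is the cost of turning a circuit into a formula. Excluding a quasi-polynomial translation over two letters is therefore the same problem as proving a superpolylogarithmic lower bound on the circuit depth of a language in $\PTime$.

\end{document}
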